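\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{Effective de Rham Cohomology -- A Proof by Linking Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Scheiblechner states that the $p$-th de Rham cohomology of a smooth affine variety of
dimension $m$ and degree $D$ is spanned by polynomial forms of degree $(pD)^{\Oh(pm)}$. We give a
short proof, which consists in truncating the Taylor series of one linking integral. It yields the
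stronger bound $3(2m+1)(2D+1)^{4m+3}$, independently of $p$.
\end{abstract}

\section{Introduction}
By Grothendieck's comparison theorem~\cite{gro}, the singular cohomology of a smooth closed variety
$X\subseteq\C^n$ is computed by the complex of polynomial differential forms
\begin{equation}\label{eq:form}
\alpha=\sum_{i_1<\cdots<i_p}a_{i_1\cdots i_p}\,\ud x_{i_1}\wedge\cdots\wedge\ud x_{i_p}
\end{equation}
on $X$. As the cohomology has finite dimension, forms up to some degree suffice to represent it.
Scheiblechner~\cite{schG} gave a single exponential bound for this degree. The purpose of this
paper is a simpler proof of his theorem.

\subsection{Motivation}
A degree bound confines the search for generators of the cohomology to an explicit
finite-dimensional space, which is a first step towards computing Betti numbers by linear algebra.
Such generators are also needed to write down Gauss--Manin connections. For this reason Yakovenko
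asked for a bound in connection with the work~\cite{bny} on zeros of Abelian integrals. Both
applications are discussed in~\cite[\S1.1]{schG}.

\subsection{Known Cases}
The zeroth cohomology was treated by B\"urgisser and Scheiblechner~\cite{bs}. Scheiblechner then
obtained bounds for varieties with smooth projective closure~\cite{schP} and for
hypersurfaces~\cite{schH}. For arbitrary smooth $X$ of dimension $m$ and degree $D$, his bound for
the $p$-th cohomology~\cite[Theorem~1.1]{schG} is
\begin{equation}\label{eq:old}
2^{2pm+6m+2}p^{2pm+6m+1}D^{4pm+10m+1}+D^{m+1}.
\end{equation}
His argument, the only earlier one known to us, covers $X$ by locally closed hypersurfaces and
embeds each of them in codimension two. It transfers the Hodge-theoretic pole order bound of
Deligne and Dimca~\cite{dd} to these patches by local cohomology and an effective Gysin sequence
built from formal completions. The patches are then assembled by a spectral sequence and the
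effective Nullstellensatz.

\subsection{Main Result}
Write $\deg\Hdr^p(X)\le N$ if every class in $\Hdr^p(X)$ has a representative of degree at most $N$.

\begin{theorem}\label{thm:main}
Let $X\subseteq\A^n$ be a smooth closed variety of dimension $m$ and degree $D$ over an
algebraically closed field $k$ of characteristic zero. Then $\deg\Hdr^0(X)\le D^{m+1}$, and
\begin{equation}\label{eq:new}
\deg\Hdr^p(X)\le 3(2m+1)(2D+1)^{4m+3}\quad\text{for all } p.
\end{equation}
In particular, $\deg\Hdr^p(X)$ is bounded by~\eqref{eq:old} for all $p\ge0$.
\end{theorem}

The variety $X$ need not be irreducible or equidimensional.

\subsection{Proof Ideas}
Let $X\subseteq\C^n$ be the zero set of $f=(f_1,\ldots,f_r)$, and let $\gamma$ be a cycle that does
not bound in $X$. We need a closed form of small degree with a nonzero period on $\gamma$. By
duality, $\gamma$ is linked with a cycle $\Gamma_R$ on the boundary of the tube
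\[
|y|^2+R^{2L}|f(y)|^2\le R^2,
\]
provided that the tube is long and thin enough. B\'ezout's inequality gives an explicit exponent
$L$ that works for all large $R$ (\S\ref{se:duality}). The linking number is the integral over
$\gamma\times\Gamma_R$ of a closed kernel, which can be chosen polynomial in $x\in X$ except for a
denominator $(R^2-x\cdot\bar y)^n$. We integrate over $y\in\Gamma_R$ and expand this denominator
in a power series. After $\Oh(nL)$ terms, the remainder tends to zero as $R\to\infty$
(\S\ref{se:integral}). Linear algebra then yields the required form (\S\ref{se:proof}).

The degree estimate thus uses no Hodge theory, Gysin sequence, open cover or spectral sequence. The
effective Nullstellensatz serves only to recover the particular constant $D^{m+1}$ for $p=0$.

The ingredients are classical. Tubes of this shape, together with B\'ezout's theorem and duality,
underlie Milnor's bound on Betti numbers~\cite{mil}. The kernel is the Cauchy--Fantappi\`e form of
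Leray~\cite{ler}, and polynomial approximation by expanding such kernels goes back to
Weil~\cite{wei}. Semialgebraic families of cycles are a standard means of bounding the growth of
periods, cf.~\cite{mal}. For the Nullstellensatz, degree bounds were derived from growth estimates
by analytic methods in~\cite{bro,by}.

\begin{remark}
One reason to argue globally is that patching requires small primitives on the overlaps, besides
small representatives. The statement of~\cite[Lemma~5.2]{schG} omits such a hypothesis. For
example, take the double complex with basis $a\in C^{1,0}$, $b\in C^{0,1}$, $c\in C^{1,1}$ and
$\delta a=\ud b=c$. Its $\ud$-cohomology is spanned by $a$, whereas its total cohomology is spanned
by $a+b$, and the degree of $b$ can be arbitrarily large. No result of~\cite{schG} is used below.
\end{remark}

\section{Preliminaries}
\subsection{Basic Notations and Facts}\label{ss:basics}
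The \emph{dimension} of a variety is the maximal dimension of its irreducible components, and its
\emph{degree} is the sum of their degrees. As in~\cite{schG}, a $p$-form on $X$ has \emph{degree}
at most $N$ if it can be written as in~\eqref{eq:form} with polynomials of degree at most $N-p$.
We use three elementary properties of the degree, see~\cite{hei}.
\begin{enumerate}[(D1)]
\item The zero set of polynomials of degrees at most $d_1,\ldots,d_s$, where $d_i\ge1$, has degree
at most $d_1\cdots d_s$ (B\'ezout's inequality).
\item The closure of the image of a variety $V$ under a linear map has degree at most $\deg V$.
\item A closed variety $V\subseteq\A^n$ is the zero set of finitely many polynomials of degree at
most $\deg V$.
\end{enumerate}
For $u,v\in\C^n$ we put $u\cdot v:=\sum_i u_iv_i$ and $|u|^2:=u\cdot\bar u$. All chains are finite
and have complex coefficients. For smooth $X\subseteq\C^n$, Grothendieck's theorem~\cite{gro} says
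that integration is a perfect pairing of the finite-dimensional spaces $\Hdr^p(X)$ and $H_p(X)$.

\subsection{Semialgebraic Cycles}
A compact semialgebraic set has a semialgebraic triangulation~\cite[Theorem~9.2.1]{bcr}. By a
\emph{semialgebraic $q$-cycle} we mean a simplicial cycle $\sum_\sigma c_\sigma\sigma$ of such a
triangulation. Its \emph{mass} is $\sum_\sigma|c_\sigma|\operatorname{vol}_q(\sigma)$. Smooth forms
can be integrated over these cycles as usual, and Stokes' formula holds, since the triangulation
can be reparametrized to be of class $C^1$~\cite[Theorem~3.1 and \S4]{os}.

Let $A_R\subseteq\R^N$, $R>0$, be the fibers of a semialgebraic subset of $\R^N\times\R$.
\begin{enumerate}[(S1)]
\item For every large enough $R_0$ there is a continuous semialgebraic map
$\varphi\colon A_{R_0}\times[R_0,\infty)\to\R^N$ such that $\varphi_R:=\varphi(\cdot,R)$ is a
homeomorphism onto $A_R$ and $\varphi_{R_0}$ is the identity.
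\item If each $A_R$ has dimension at most $q$ and lies in the ball of radius $R$ about the origin,
then $\operatorname{vol}_q(A_R)=\Oh(R^q)$.
\end{enumerate}
The first fact is Hardt's triviality theorem~\cite[Theorem~9.3.2]{bcr}. For the second, note that
the volume is at most the sum of the integrals $\int_{[-R,R]^q}\#(A_R\cap\pi^{-1}(z))\,\ud z$ over
the coordinate projections $\pi\colon\R^N\to\R^q$. Almost all these fibers are finite, and the
finite members of a semialgebraic family have bounded cardinality.

\subsection{Linking Numbers}\label{ss:linking}
Let $\gamma$ and $\Gamma$ be cycles in $\C^n$ with disjoint supports, of dimensions $p$ and
$q=2n-1-p$. The map $u(x,y):=y-x$ sends $\gamma\times\Gamma$ to a multiple of the class of the unit
sphere in $H_{2n-1}(\C^n\setminus\{0\})$. The factor is the \emph{linking number}
$\lk(\gamma,\Gamma)$. It does not change when $\Gamma$ is deformed in the complement of $\gamma$.
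We say that $\Gamma$ \emph{links} $\gamma$ if it is nonzero.

\begin{lemma}\label{lem:duality}
Let $T\subseteq\C^n$ be a compact smooth $2n$-manifold with boundary, and let $\gamma$ be a
$p$-cycle in its interior that does not bound in $T$. Then some cycle in $\partial T$ links
$\gamma$.
\end{lemma}
\begin{proof}
By Poincar\'e--Lefschetz duality, some relative $(2n-p)$-cycle $C$ of $(T,\partial T)$ has nonzero
intersection number with $\gamma$. This number is $\pm\lk(\gamma,\partial C)$;
see~\cite[VII.4 and Chapter~VIII]{dol}.
\end{proof}

For $(u,\eta)\in\C^n\times\C^n$ put $\ud u:=\ud u_1\wedge\cdots\wedge\ud u_n$, likewise $\ud\eta$,
and
\[
\theta(u,\eta):=\sum_{i=1}^n(-1)^{i-1}\eta_i\,
\ud\eta_1\wedge\cdots\wedge\widehat{\ud\eta_i}\wedge\cdots\wedge\ud\eta_n\wedge\ud u.
\]
We have $\ud\theta=n\,\ud\eta\wedge\ud u$ and
$\ud(u\cdot\eta)\wedge\theta=(u\cdot\eta)\,\ud\eta\wedge\ud u$. Hence the
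\emph{Cauchy--Fantappi\`e form} $\kappa(u,\eta):=(u\cdot\eta)^{-n}\theta(u,\eta)$ is closed on
$\{u\cdot\eta\ne0\}$.

\begin{lemma}\label{lem:gauss}
Let $u=y-x$, and let $\eta(x,y)$ be a smooth map to $\C^n$ with $\operatorname{Re}(u\cdot\eta)>0$
on the support of $\gamma\times\Gamma$. Then
$\int_{\gamma\times\Gamma}\kappa(u,\eta)=c_n\lk(\gamma,\Gamma)$, where $c_n\ne0$ depends only on
$n$.
\end{lemma}
\begin{proof}
The linear homotopy from $\eta$ to $\bar u$ keeps $\operatorname{Re}(u\cdot\eta)$ positive, so we
may take $\eta=\bar u$. Now $\kappa(u,\bar u)$ is a closed form on $\C^n\setminus\{0\}$. It agrees
with $\theta(u,\bar u)$ on the unit sphere, so by Stokes' formula its integral there is
$c_n:=n\int_{|u|\le1}\ud\bar u\wedge\ud u\ne0$.
\end{proof}

\section{Zeroth Cohomology}
For $p=0$ the bound~\eqref{eq:old} is smaller than~\eqref{eq:new}, so this case needs its own
argument. Like~\cite[\S3]{schG}, we use Jelonek's Nullstellensatz~\cite[Theorem~1.1]{jel}: if
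polynomials $g_j$ of degree at most $e\ge1$ have no common zero on a closed variety $Z$ of positive
dimension, then $\sum_j a_jg_j=1$ on $Z$ for some polynomials $a_j$ with
$\deg(a_jg_j)\le 2e^{\dim Z}\deg Z$.

\begin{proposition}\label{prop:zero}
For $X$ as in Theorem~\ref{thm:main} we have $\deg\Hdr^0(X)\le D^{m+1}$.
\end{proposition}
\begin{proof}
The irreducible components of $X$ are disjoint, and their characteristic functions span
$\Hdr^0(X)$. Let $Z$ be a component, where we may assume $Z\ne X$. By (D3), $X\setminus Z$ is the
zero set of polynomials $g_j$ of degree at most $e:=D-\deg Z$. If $Z$ is a point, then its
characteristic function is a scalar multiple of some $g_j$. Otherwise it is the sum $\sum_ja_jg_j$
above, whose degree is at most $(2e\deg Z)\,e^{m-1}\le D^{m+1}$.
\end{proof}

\section{Some Reductions}
\begin{lemma}\label{lem:reduction}
It suffices to prove~\eqref{eq:new} for $k=\C$ and $n\le 2m+1$.
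\end{lemma}
\begin{proof}
The variety $X$ is defined over a countable algebraically closed subfield of $k$, which embeds into
$\C$. Extensions of algebraically closed fields preserve smoothness, dimension and degree, and they
commute with forming the de Rham complex and its filtration by degree. So we may take $k=\C$.

Suppose $n>2m+1$. The secant directions, the tangent directions and the points at infinity of $X$
form a constructible subset of $\proj^{n-1}$ of dimension at most $2m<n-1$. The linear projection
$X\to\C^{n-1}$ along any other direction is finite, injective, and injective on tangent spaces,
hence a closed embedding. Its image has degree at most $D$ by (D2), and pulling back along a linear
map does not increase the degree of a form. Repeat until $n=2m+1$.
\end{proof}

\section{Effective Duality}\label{se:duality}
In this section and the next, $n,d\ge1$, and $X\subseteq\C^n$ is a smooth variety which is the zero
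set of polynomials $f_1,\ldots,f_r$ of degree at most $d$. We fix $p\le n$ and a smooth $p$-cycle
$\gamma$ in $X$ that does not bound in $X$, and we set
\[
q:=2n-1-p,\qquad L:=(2d+1)^{2n+1},\qquad \rho_b(y):=|y|^2+b\sum_j|f_j(y)|^2.
\]
Implied constants may depend on all the fixed data. Only exponents matter.

\begin{lemma}\label{lem:regular}
There is $t_0\ge1$ such that $t$ is a regular value of $\rho_b\colon\C^n\to\R$ for all $(b,t)$ in
the region $P:=\{(b,t)\in\R^2\mid t\ge t_0,\ b\ge t^L\}$.
\end{lemma}
\begin{proof}
Regard $\rho_b$ as a polynomial of degree at most $2d+1$ in $b$ and the real coordinates
$z_1,\ldots,z_{2n}$ of $y$, and let these variables take complex values. By (D1), the variety
\[
V:=\{(z,b,t)\in\C^{2n+2}\mid \rho_b(z)=t,\ \partial\rho_b/\partial z_i=0\text{ for all }i\}
\]
has degree at most $(2d+1)(2d)^{2n}<L$. For each $b\in\C$ the polynomial $\rho_b$ has finitely many
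critical values. Hence the closure of the projection of $V$ to the $(b,t)$-plane consists of curves
and points, and by (D2) it lies in the zero set of a nonzero polynomial $Q$ of degree less than $L$.

Write $Q=\sum_{i=0}^sQ_i(t)b^i$ with $Q_s\ne0$. For $t\ge1$ we have
$b^{-s}Q(b,t)=Q_s(t)+\Oh(1/t)$, uniformly in $b\ge t^L$. This is nonzero for large $t$.
\end{proof}

For large $R$ it follows that
\[
S_R:=\Big\{y\in\C^n\ \Big|\ |y|^2+R^{2L}\sum_j|f_j(y)|^2=R^2\Big\}
\]
is a compact smooth real hypersurface in the ball $|y|\le R$.

\begin{proposition}\label{prop:cycles}
For all large $R$ there is a semialgebraic $q$-cycle $\Gamma_R$ in $S_R$, of mass $\Oh(R^q)$, such
that $\lk(\gamma,\Gamma_R)$ is nonzero and independent of $R$.
\end{proposition}
\begin{proof}
Increase $t_0$ so that $|x|^2<t_0$ on the support of $\gamma$. For $(b,t)\in P$, the set
$T_{b,t}:=\{\rho_b\le t\}$ is then a compact manifold with boundary $\{\rho_b=t\}$, and it contains
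$\gamma$ in its interior. We claim that each $\partial T_{b,t}$ contains a cycle linking $\gamma$.

The submanifold $X$ is a retract of an open neighborhood $U\subseteq\C^n$. As $b\to\infty$, the
compact sets $T_{b,t_0}$ decrease to a subset of $X$, so they eventually lie in $U$. Then $\gamma$
does not bound in $T_{b,t_0}$, and Lemma~\ref{lem:duality} proves the claim at one point of $P$.

The map $\R_{>0}\times\C^n\to\R_{>0}\times\R$, $(b,y)\mapsto(b,\rho_b(y))$, is proper, and $P$
consists of regular values by Lemma~\ref{lem:regular}. By Ehresmann's theorem, its fibers
$\partial T_{b,t}$ form a locally trivial family over $P$. None of them meets $\gamma$, so a local
trivialization carries linking cycles to linking cycles. As $P$ is connected, the claim follows.

Now apply (S1) to the family $S_R=\partial T_{R^{2L},R^2}$, with $R_0^2\ge t_0$. Triangulate
$S_{R_0}$, choose a simplicial cycle $\sum_\sigma c_\sigma\sigma$ linking $\gamma$, and put
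$\Gamma_R:=\sum_\sigma c_\sigma\varphi_R(\sigma)$. The linking number is constant by homotopy
invariance. The mass bound is (S2), applied to each of the finitely many families
$\varphi_R(\sigma)$.
\end{proof}

\section{Effective Linking Integral}\label{se:integral}
Put $u:=y-x$. Choose polynomials $h_{ij}(x,y)$ of degree less than $d$ with
$f_j(y)-f_j(x)=\sum_ih_{ij}(x,y)u_i$, and define
\[
\eta_i(x,y):=\bar y_i+R^{2L}\sum_j\overline{f_j(y)}\,h_{ij}(x,y),\qquad 1\le i\le n.
\]
Then $u\cdot\eta=|y|^2-x\cdot\bar y+R^{2L}\sum_j\overline{f_j(y)}\,(f_j(y)-f_j(x))$, which gives the
key identity
\begin{equation}\label{eq:key}
u\cdot\eta=R^2-x\cdot\bar y\qquad\text{on } X\times S_R.
\end{equation}
On the ball $B_R:=\{|x|<R\}\subseteq\C^n$ we define
\begin{equation}\label{eq:omega}
\omega_R:=\int_{y\in\Gamma_R}\frac{\theta(u,\eta)}{(R^2-x\cdot\bar y)^n}.
\end{equation}
Here the differentials in $\theta$ are taken with respect to both $x$ and $y$, and the integral is
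along the fiber: we keep the terms with exactly $q$ differentials $\ud y_i,\ud\bar y_i$, write the
$\ud x_i$ in front, and integrate the rest. The integrand involves neither $\bar x$ nor $\ud\bar x$,
and $\operatorname{Re}(R^2-x\cdot\bar y)>0$ on $B_R\times S_R$. Thus $\omega_R$ is a holomorphic
$p$-form on $B_R$.

\begin{lemma}\label{lem:period}
For large $R$, the restriction of $\omega_R$ to $X\cap B_R$ is closed, and $\int_\gamma\omega_R$ is
nonzero and independent of $R$.
\end{lemma}
\begin{proof}
By~\eqref{eq:key}, the integrand in~\eqref{eq:omega} restricts to the closed form $\kappa(u,\eta)$
on the manifold $(X\cap B_R)\times S_R$. By Stokes' formula, integration over the cycle $\Gamma_R$
takes closed forms to closed forms. Fubini's theorem and Lemma~\ref{lem:gauss} give
$\int_\gamma\omega_R=c_n\lk(\gamma,\Gamma_R)$, so Proposition~\ref{prop:cycles} applies.
\end{proof}

\begin{lemma}\label{lem:approx}
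There are polynomial $p$-forms $\alpha_R$ on $\C^n$ of degree at most $3nL$ such that
$\omega_R-\alpha_R\to0$ as $R\to\infty$, uniformly on compact subsets of $\C^n$.
\end{lemma}
\begin{proof}
Put $M:=2n(L+d)$ and $w:=(x\cdot\bar y)/R^2$. The integrand in~\eqref{eq:omega} is
$R^{-2n}(1-w)^{-n}\theta(u,\eta)$. Let $\tau(w)$ be the Taylor polynomial of $(1-w)^{-n}$ at $0$ of
degree $M-1$, and set
\[
\alpha_R:=R^{-2n}\int_{y\in\Gamma_R}\tau(w)\,\theta(u,\eta).
\]
With respect to $x$, each $\eta_i$ has degree at most $d-1$ and each $u_i$ has degree $1$. So
$\theta(u,\eta)$ has degree at most $nd$ in $x$, the $\ud x_i$ included, and
\[
\deg\alpha_R\le M+nd=2nL+3nd\le 3nL.
\]

Let $x$ range over a compact set, and let $|y|\le R$. Then $w=\Oh(1/R)$, hence
$(1-w)^{-n}-\tau(w)=\Oh(R^{-M})$. Each $\eta_i$ is a fixed polynomial in $x,y,\bar y,R$ of total
degree at most $2L+2d$, so the coefficients of $\theta(u,\eta)$ are $\Oh(R^M)$. Since $\Gamma_R$
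has mass $\Oh(R^q)$ and $q\le 2n-1$, the coefficients of $\omega_R-\alpha_R$ are
\[
R^{-2n}\cdot\Oh(R^{-M})\cdot\Oh(R^M)\cdot\Oh(R^q)=\Oh(1/R).\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}\label{se:proof}
The forms $\alpha_R$ are only approximately closed on $X$, and they need not converge. This does no
harm, because they all lie in one finite-dimensional space.

\begin{theorem}\label{thm:equations}
Let $n,d\ge1$, and let $X\subseteq\C^n$ be a smooth variety which is the zero set of polynomials of
degree at most $d$. Then
\[
\deg\Hdr^p(X)\le 3n(2d+1)^{2n+1}\quad\text{for all } p.
\]
\end{theorem}
\begin{proof}
We may assume $p\le n$. Let $E$ be the space of polynomial $p$-forms on $\C^n$ of degree at most
$3nL$, and let $E_0\subseteq E$ consist of those whose restriction to $X$ is closed. Since $X$ is
smooth, $E_0$ is the common kernel of the linear functionals
\[
\lambda(\alpha)=(\ud\alpha)_x(v_0,\ldots,v_p),\qquad x\in X,\quad v_0,\ldots,v_p\in T_xX.
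\]
Suppose that $E_0\to\Hdr^p(X)$ is not surjective. By the perfect pairing of \S\ref{ss:basics},
there is a smooth $p$-cycle $\gamma$, not bounding in $X$, such that $\int_\gamma$ vanishes on
$E_0$. As $\dim E<\infty$, the functional $\int_\gamma$ on $E$ is then a finite linear combination
of the functionals $\lambda$.

Construct $\omega_R$ and $\alpha_R$ for this $\gamma$. The holomorphic forms $\alpha_R-\omega_R$
tend to zero locally uniformly by Lemma~\ref{lem:approx}, hence so do their derivatives. As
$\omega_R$ is closed on $X\cap B_R$, we get $\lambda(\alpha_R)\to0$ for each $\lambda$. Therefore
$\int_\gamma\alpha_R\to0$, and thus $\int_\gamma\omega_R\to0$. This contradicts
Lemma~\ref{lem:period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound~\eqref{eq:new} follows from Lemma~\ref{lem:reduction} and Theorem~\ref{thm:equations},
where we can take $d=D$ by (D3). The bound $D^{m+1}$ for $p=0$ is Proposition~\ref{prop:zero}.

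It remains to deduce~\eqref{eq:old} for $p\ge1$. If $m=0$ or $D=1$, then $X$ is a finite set or an
affine space, and $\Hdr^p(X)=0$. Otherwise we use $3(2m+1)\le2^{4m}$, $2D+1\le4D$ and $2\le D$ to
obtain
\[
3(2m+1)(2D+1)^{4m+3}\le 2^{12m+6}D^{4m+3}\le 2^{8m+2}D^{8m+7}\le 2^{8m+2}D^{14m+1}.
\]
The last expression is the first term of~\eqref{eq:old} at $p=1$, and that term increases with $p$.
\end{proof}

\end{document}
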